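\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\veps}{\varepsilon}

\begin{document}
\baselineskip 18pt
\title[Invariant half-spaces: a short proof]{Invariant half-spaces for small rank-one perturbations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of M\"uller and Tcaciuc that every bounded operator on an infinite dimensional complex Banach space has a perturbation, of rank at most one and arbitrarily small norm, with an invariant subspace of infinite dimension and codimension. The proof uses Baire's theorem and elementary complex analysis, and no basic sequences. It also shows that a generic rank-one perturbation has such a subspace.
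\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This note gives a new proof of the main result of \cite{T22}, the quantitative form of the invariant subspace problem for rank-one perturbations.

By the examples of Enflo and Read, an operator on an infinite dimensional Banach space may have no non-trivial closed invariant subspace; see \cite{RR03} for background. It is natural to ask how much the operator must be changed to acquire one. Subspaces of finite dimension or codimension are easily made invariant by finite rank perturbations, so one asks for a \emph{half-space}, that is, a closed subspace whose dimension and codimension are both infinite.

The study of this question for finite rank perturbations was begun by Androulakis, Popov, Tcaciuc and Troitsky \cite{APTT09}. Rank one was shown to suffice on reflexive spaces by Popov and Tcaciuc \cite{PT13}, and on all Banach spaces by Tcaciuc \cite{T19}. Under spectral hypotheses the rank-one perturbation could also be taken small \cite{PT13,TW17,T19}. These hypotheses were removed in 2020 by M\"uller \cite{M20} and by Tcaciuc \cite{T22}, who proved the following.

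\begin{theorem}\label{maintheorem}
Let $T$ be a bounded operator on an infinite dimensional complex Banach space $X$, and let $\veps>0$. There is a bounded operator $F$ on $X$, of rank at most one and with $\norm{F}<\veps$, such that $T+F$ has an invariant half-space.
\end{theorem}

The proof in \cite{T22} first invokes the small-norm theorems of \cite{TW17,T19}, which apply when some boundary point of the spectrum is not an eigenvalue of $T$, or not one of $T^*$. The remaining operators are reduced to cyclic quasinilpotent ones by Riesz projections and Kaplansky's lemma. These are treated in two further cases, by studying the kernels of the powers of $T^*$ and using the Johnson--Rosenthal selection of basic sequences in a dual space. (We make a detailed comparison only with this proof, and not with that of \cite{M20}.)

None of these steps is needed here. We set aside the algebraic operators, for which $F=0$ works. For all other operators, a single category argument shows that a generic rank-one perturbation has infinitely many eigenvalues outside the spectrum of $T$, and a half-space is then immediate.

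Several ingredients are borrowed. The eigenvectors $(zI-T)^{-1}x$ are classical, and they underlie the constructions in \cite{APTT09,PT13,T19,T22}. Obtaining a half-space from eigenvectors of an operator and of its adjoint is an idea from the proof of \cite[Theorem 2.7]{PT13}. The closest predecessor of Proposition \ref{mainprop} known to us is a theorem of Brits \cite[Theorem 1.1]{B18}. He used the theorems of Baire and Picard to give every quasinilpotent, non-nilpotent operator rank-one perturbations with infinite spectrum; see also \cite{T19b,BK26}. Picard's theorem requires an isolated singularity. What we add is the estimate (\ref{key}) below, which serves at non-isolated singularities as well. We combine it with an elementary instance of Rad\'o's idea \cite{R24} of extending a holomorphic function by zero, which we prove directly.

Section \ref{def} fixes notation and contains two routine lemmas. In Section \ref{mainsection} we prove Proposition \ref{mainprop}, which is the heart of the matter, and deduce Theorem \ref{maintheorem}.

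\section{Definitions and Preliminaries}\label{def}

Throughout, $X$ is an infinite dimensional complex Banach space, not necessarily separable, and $T\in\B(X)$ is a bounded operator. We write $[x_n]$ for the closed span of a sequence $(x_n)$. For $x\in X$ and $f\in X^*$, the operator $x\otimes f$ maps $y$ to $f(y)x$; its norm is $\norm{x}\norm{f}$.

Let $\Omega$ be the unbounded component of the resolvent set $\rho(T)$, and put $R(z):=(zI-T)^{-1}$ for $z\in\Omega$. The boundary $\partial\Omega$ is a compact subset of the spectrum of $T$. A point $\lambda\in\partial\Omega$ is a \emph{pole} if $\Omega$ contains a punctured disc centred at $\lambda$ on which $(z-\lambda)^kR(z)$ is bounded for some integer $k\geq1$.

For $z\in\Omega$, the Neumann series shows that the open disc with centre $z$ and radius $1/\norm{R(z)}$ lies in $\rho(T)$. Being connected, it lies in $\Omega$. Thus
\begin{equation}\label{neumann}
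\frac{1}{\norm{R(z)}}\leq\abs{z-w}\qquad(z\in\Omega,\ w\notin\Omega).
\end{equation}

To each pair $(x,f)$ in the Banach space $X\times X^*$ we attach the holomorphic function
$$
d_{x,f}(z):=1-f(R(z)x)\qquad(z\in\Omega).
$$
It tends to $1$ at infinity and $\Omega$ is connected, so its zeros are isolated.

\begin{lemma}\label{zeros}
If $d_{x,f}$ has infinitely many zeros, then $T+x\otimes f$ has an invariant half-space.
\end{lemma}

\begin{proof}
Let $z_1,z_2,\dots$ be distinct zeros. Put $S:=T+x\otimes f$, $h_n:=R(z_n)x$ and $g_n:=f\circ R(z_n)$. Since $f(h_n)=g_n(x)=1$, both $h_n$ and $g_n$ are non-zero, and
$$
Sh_n=(z_nh_n-x)+x=z_nh_n,\qquad S^*g_n=(z_ng_n-f)+f=z_ng_n.
$$
The eigenvalues are distinct, so each of the sequences $(h_n)$ and $(g_n)$ is linearly independent. Moreover $z_mg_m(h_n)=g_m(Sh_n)=z_ng_m(h_n)$, so $g_m(h_n)=0$ for $m\neq n$. Hence $[h_{2n}]$ is $S$-invariant and infinite dimensional. It has infinite codimension because every $g_{2m+1}$ vanishes on it.
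\end{proof}

\begin{lemma}\label{poles}
If every point of $\partial\Omega$ is a pole, then $T$ is algebraic and has an invariant half-space.
\end{lemma}

\begin{proof}
Poles are isolated, so the compact set $\partial\Omega$ is finite. Then $\C\setminus\partial\Omega$ is connected, and it equals $\Omega$, which is open and closed in it. Consequently $p(z)R(z)$ extends to an entire function for some monic polynomial $p$, and by Cauchy's theorem
$$
p(T)=\frac{1}{2\pi i}\int_{\abs{z}=\norm{T}+1}p(z)R(z)\,dz=0.
$$
A product of operators with finite dimensional kernels has finite dimensional kernel. Therefore some factor $T-\mu I$ of $p(T)$ has an infinite dimensional kernel $N$.

Choose $e_n\in N$ and $e_n^*\in X^*$ with $e_m^*(e_n)=\delta_{mn}$ by induction: take a non-zero $e_n\in N$ annihilated by $e_1^*,\dots,e_{n-1}^*$, and then obtain $e_n^*$ from the Hahn--Banach theorem. Then $[e_{2n}]$ is a half-space on which $T=\mu I$.
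\end{proof}

Apart from Baire's theorem, we need two textbook facts; see \cite[IV.8 and VII.2.5]{C78}. \emph{Goursat's theorem}: a function which is complex differentiable at each point of an open set is holomorphic there. \emph{Hurwitz's theorem}: if holomorphic functions $d_k$ converge locally uniformly to $d$, then each neighbourhood of an isolated zero of $d$ contains a zero of $d_k$ for all large $k$.

\section{Generic rank-one perturbations}\label{mainsection}

We begin with the proposition that supplies the zeros needed in Lemma \ref{zeros}.

\begin{proposition}\label{mainprop}
Suppose that $\lambda\in\partial\Omega$ is not a pole. Then the pairs $(x,f)$ for which the zeros of $d_{x,f}$ accumulate at $\lambda$ form a dense $G_\delta$ subset of $X\times X^*$.
\end{proposition}

\begin{proof}
For an open disc $D$ centred at $\lambda$, let
$$
E_D:=\{(x,f)\in X\times X^*: d_{x,f}\text{ has no zero in }D\cap\Omega\}.
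$$
As $\lambda\notin\Omega$, the set in the statement is the complement of the union of the $E_D$ over the discs of radii $1,\frac12,\frac13,\dots$. By Baire's theorem, it is enough to show that each $E_D$ is closed and has empty interior.

If $(x_k,f_k)\to(x,f)$, then $d_{x_k,f_k}\to d_{x,f}$ locally uniformly on $\Omega$. The zeros of $d_{x,f}$ are isolated, so Hurwitz's theorem shows that $E_D$ is closed.

Suppose that $(x,f)$ is an interior point of $E_D$, and write $d:=d_{x,f}$. Choose $\delta>0$ such that $(x+u,f+g)\in E_D$ whenever $\norm{u}\leq\delta$ and $\norm{g}\leq\delta$. For such $u$ and $g$, and for fixed $z\in D\cap\Omega$, the polynomial
$$
t\longmapsto d_{x+tu,\,f+tg}(z)=d(z)-\bigl(f(R(z)u)+g(R(z)x)\bigr)t-g(R(z)u)\,t^2
$$
has no root with $\abs{t}\leq1$. If $g(R(z)u)\neq0$, the product of its two roots is $-d(z)/g(R(z)u)$. So in all cases $\abs{g(R(z)u)}\leq\abs{d(z)}$. Taking the supremum over $u$ and $g$ gives
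\begin{equation}\label{key}
\delta^2\norm{R(z)}\leq\abs{d(z)}\qquad(z\in D\cap\Omega).
\end{equation}

Define $\varphi:D\to\C$ by $\varphi:=1/d^2$ on $D\cap\Omega$ and $\varphi:=0$ on $D\setminus\Omega$. It is holomorphic on the open set $D\cap\Omega$. If $w\in D\setminus\Omega$, then (\ref{key}) and (\ref{neumann}) give
$$
\abs{\varphi(z)}\leq\delta^{-4}\abs{z-w}^2\qquad(z\in D),
$$
so $\varphi$ is complex differentiable at $w$, with derivative $0$. By Goursat's theorem, $\varphi$ is holomorphic on the whole disc $D$.

The zero set of $\varphi$ is $D\setminus\Omega$. It contains $\lambda$, and it is not all of $D$, because $\lambda\in\partial\Omega$. Hence $\lambda$ is an isolated zero of $\varphi$, of some finite order $k$. Thus $\Omega$ contains a punctured disc centred at $\lambda$, and by (\ref{key})
$$
\norm{R(z)}^2\leq\frac{1}{\delta^{4}\abs{\varphi(z)}}=O\bigl(\abs{z-\lambda}^{-k}\bigr)\qquad(z\to\lambda).
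$$
So $\lambda$ is a pole, contrary to the hypothesis.
\end{proof}

\begin{remark}
It matters that $x$ and $f$ are moved together. This is what puts the operator norm $\norm{R(z)}$ into (\ref{key}). That norm blows up along all of $\partial\Omega$, whereas $\norm{R(z)x}$ for a fixed $x$ need not.
\end{remark}

The main theorem now follows at once.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
If every point of $\partial\Omega$ is a pole, then $F=0$ works, by Lemma \ref{poles}. Otherwise Proposition \ref{mainprop} gives a pair $(x,f)$ with $\norm{x},\norm{f}<\sqrt{\veps}$ such that $d_{x,f}$ has infinitely many zeros. Then $F:=x\otimes f$ has norm less than $\veps$, and $T+F$ has an invariant half-space by Lemma \ref{zeros}.
\end{proof}

\begin{remark}
The same proof gives two stronger conclusions.

(a) For every $T$, the pairs $(x,f)$ such that $T+x\otimes f$ has an invariant half-space form a residual subset of $X\times X^*$. If some point of $\partial\Omega$ is not a pole, this is Proposition \ref{mainprop} together with Lemma \ref{zeros}. Otherwise every pair works: repeat the last paragraph of the proof of Lemma \ref{poles} with $N\cap\ker f$ in place of $N$. In particular, one small $F$ can be chosen to serve countably many operators at once.

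(b) If $T$ is not algebraic, the half-space can be taken hyperinvariant for $T+F$. Indeed, by Lemma \ref{poles} some point of $\partial\Omega$ is not a pole, so the half-space is the one built in Lemma \ref{zeros}. In the notation of that lemma, $Sh=z_nh$ forces $h=f(h)h_n$. Hence every operator commuting with $S$ maps each $h_n$ to a multiple of itself, and leaves $[h_{2n}]$ invariant.
\end{remark}

\begin{thebibliography}{APTT09}

\bibitem[APTT09]{APTT09}
G. Androulakis, A. I. Popov, A. Tcaciuc, V. G. Troitsky,
\emph{Almost invariant half-spaces of operators on Banach spaces},
Integral Equations Operator Theory \textbf{65} (2009), 473--484.

\bibitem[BK26]{BK26}
J. Bra\v{c}i\v{c}, M. Kandi\'c,
\emph{On operators with many spectral components},
arXiv:2611.12208.

\bibitem[B18]{B18}
R. Brits,
\emph{Perturbation and spectral discontinuity in Banach algebras},
arXiv:1808.03069.

\bibitem[C78]{C78}
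J. B. Conway,
\emph{Functions of one complex variable I}, 2nd ed.,
Springer-Verlag, New York, 1978.

\bibitem[M20]{M20}
V. M\"uller,
\emph{Invariant half-spaces for rank-one perturbations},
Preprint No.~58-2020, Institute of Mathematics, Czech Academy of Sciences; arXiv:2006.10507.

\bibitem[PT13]{PT13}
A. I. Popov, A. Tcaciuc,
\emph{Every operator has almost-invariant subspaces},
J. Funct. Anal. \textbf{265} (2013), 257--265.

\bibitem[RR03]{RR03}
H. Radjavi, P. Rosenthal,
\emph{Invariant subspaces}, 2nd ed.,
Dover, Mineola, NY, 2003.

\bibitem[R24]{R24}
T. Rad\'o,
\emph{\"Uber eine nicht fortsetzbare Riemannsche Mannigfaltigkeit},
Math. Z. \textbf{20} (1924), 1--6.

\bibitem[T19]{T19}
A. Tcaciuc,
\emph{The invariant subspace problem for rank-one perturbations},
Duke Math. J. \textbf{168} (2019), 1539--1550.

\bibitem[T19b]{T19b}
A. Tcaciuc,
\emph{On quasinilpotent operators and the invariant subspace problem},
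J. Math. Anal. Appl. (2019); arXiv:1805.03277.

\bibitem[T22]{T22}
A. Tcaciuc,
\emph{Invariant subspace problem for rank-one perturbations: the quantitative version},
J. Funct. Anal. \textbf{283} (2022), 109548; arXiv:2006.11954.

\bibitem[TW17]{TW17}
A. Tcaciuc, B. Wallis,
\emph{Controlling almost-invariant halfspaces in both real and complex settings},
Integral Equations Operator Theory \textbf{87} (2017), 117--137.

\end{thebibliography}
\end{document}
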